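# Compact generation of the $Q$-shaped derived category by splitting off cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Jørgensen proved that the $Q$-shaped derived category of a ring is compactly generated by its stalk objects. We give a short proof under the same hypotheses, using from their theory only the construction of the category. It rests on one observation: over a hereditary ring, the cycles of a diagram of projective modules split off. Their theorem on perfect objects follows quickly. An appendix exhibits a compact object that is not perfect, which disproves their conjecture that the two notions agree.

## 1. Introduction

The derived category of a ring $A$ is compactly generated for an elementary reason: the morphisms from a stalk complex $A$ to a complex $X$ are the cycles of $X$ modulo the boundaries. Complexes are the representations of the quiver

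$$\cdots\longrightarrow\bullet\longrightarrow\bullet\longrightarrow\bullet\longrightarrow\cdots$$

in which consecutive arrows compose to zero. Holm and Jørgensen [4] replaced this quiver by a suitable category $Q$ with a Serre functor over a hereditary base ring $\Bbbk$. Periodic complexes, $N$-complexes, and differential modules are among the examples. Three ingredients of their theory concern us.

- A functor from $Q$ to $A$-modules is *exact* if it has finite projective dimension as a functor to $\Bbbk$-modules.
- There is a triangulated category $\mathcal D_Q(A)$, the *$Q$-shaped derived category*, in which the exact functors become zero.
- Each $q\in Q$ gives a *stalk* $S_q(A)$, with value $A$ at $q$ and zero elsewhere.

Here exactness is no longer defined in terms of cycles, and the difficulty in proving compact generation is to connect the two. This paper makes the connection directly.

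**1.1 Compact objects.** The main theorem of [5] is the following, which is Theorem D there. We prove it in Section 3.

**Theorem A.** *Under Setup 2.1, the category $\mathcal D_Q(A)$ has coproducts and is compactly generated by $\mathbb S=\{S_q(A)\mid q\in Q\}$. That is, each $S_q(A)$ is compact, and an object $X$ with $\operatorname{Hom}_{\mathcal D_Q(A)}(S_q(A),X)=0$ for all $q$ is zero. Consequently,*

$$\mathcal D_Q(A)=\operatorname{Loc}(\mathbb S)\qquad\text{and}\qquad \mathcal D_Q(A)^{\mathrm c}=\operatorname{Thick}(\mathbb S).$$

As in [5], no suspensions of the stalks are needed to detect the zero object.

The proof in [5, §4] goes through a general criterion for hereditary abelian model structures. Its hypotheses are verified using local noetherianness, a description of the Gorenstein projective functors, and a change-of-rings formula for Ext [4, Lem. 5.6, Thm. 2.7, Lem. 4.3]. The decisive further input is the cohomological characterization of exact objects [4, Thm. 7.1]. Slaftsos [10] recovers Theorem A from a criterion for exact model structures, where generation again comes from a cohomological description of the trivial objects. Related arguments over a field appear in Gratz, Holm, Jørgensen, and Stevenson [2, §3.1] and, for Hopf algebras, in Qi [9, Prop. 7.6]. Jasso's differential graded description of $\mathcal D_Q(A)$ [6] takes Theorem A as input.

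We use none of these results. They are replaced by a textbook argument about complexes. If $K$ is a complex of free abelian groups, then its group of cycles $Z_q$ is a direct summand of $K_q$, because the quotient embeds in $K_{q-1}$. Retractions onto the cycles define a map from $K$ to the sum of the complexes $Z_q\xrightarrow{=}Z_q$, and this map is invertible if $K$ is exact. Proposition 3.3 carries out the same argument for every $Q$. Applied to one syzygy, it shows that an object receiving no non-zero morphism from a stalk has projective dimension at most one as a functor to $\Bbbk$-modules.

**1.2 Perfect objects.** Following [5, Dfn. 5.3], a functor $X$ is *strictly perfect* if its values are finitely generated projective $A$-modules, almost all zero. An object of $\mathcal D_Q(A)$ is *perfect* if it is isomorphic to a strictly perfect functor in the class ${}^\perp\mathscr E$ of cofibrant objects (see 2.2). In Section 4 we deduce the companion result [5, Thm. C].

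**Theorem B.** *Under Setup 2.1, the perfect objects form a triangulated subcategory $\mathcal D^{\mathrm{perf}}_Q(A)$ of $\mathcal D_Q(A)^{\mathrm c}$. It equals $\mathcal D_Q(A)^{\mathrm c}$ precisely when it is thick.*

Holm and Jørgensen conjectured in [5] that equality always holds. Slaftsos [10, Thm. B] confirmed this when $Q$ is acyclic and $A$ is an artin algebra. Appendix A, which is not needed for Theorems A and B, shows that it fails in general.

**Theorem C.** *There is a commutative noetherian ring $A$ whose derived category of $2$-periodic complexes contains a compact object that is not perfect.*

## 2. Prerequisites

We fix the hypotheses, state the results that will be quoted, and describe the projective functors.

**2.1 Setup.** The hypotheses are those of [5, Setup 2.9]. Let $\Bbbk\neq0$ be a commutative noetherian hereditary ring, $A$ any $\Bbbk$-algebra, and $Q$ a small $\Bbbk$-linear category with the following properties.

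1. Every $Q(p,q)$ is a finitely generated projective $\Bbbk$-module.
2. For fixed $q$, the modules $Q(p,q)$ and $Q(q,p)$ vanish for almost all $p$.
3. There are a $\Bbbk$-linear autoequivalence $\nu$ of $Q$ and natural isomorphisms $Q(q,p)\cong\operatorname{Hom}_\Bbbk(Q(p,\nu q),\Bbbk)$.
4. There is an ideal $\mathfrak r$ of $Q$ with $\mathfrak r(p,q)=Q(p,q)$ for $p\ne q$ and $Q(q,q)=\Bbbk\,\mathrm{id}_q\oplus\mathfrak r(q,q)$, where $\Bbbk\,\mathrm{id}_q\cong\Bbbk$.
5. The ideal $\mathfrak r$ is nilpotent.

By (4), distinct objects of $Q$ are not isomorphic, so $\nu$ permutes the objects. Since $\Bbbk$ is hereditary, submodules of projective $\Bbbk$-modules are projective [1, Thm. I.5.4].

**2.2 The derived category.** Let ${}_{Q,A}\mathrm{Mod}$ be the category of $\Bbbk$-linear functors from $Q$ to left $A$-modules. For $A=\Bbbk$ we write ${}_Q\mathrm{Mod}$, and $X^\natural\in{}_Q\mathrm{Mod}$ denotes $X$ with the action of $A$ forgotten. Put

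$$\begin{aligned}
\mathscr E&=\{E\in{}_{Q,A}\mathrm{Mod}\mid E^\natural\text{ has finite projective dimension in }{}_Q\mathrm{Mod}\},\\
{}^\perp\mathscr E&=\{X\in{}_{Q,A}\mathrm{Mod}\mid\operatorname{Ext}^1_{Q,A}(X,E)=0\text{ for all }E\in\mathscr E\}.
\end{aligned}$$

The class ${}^\perp\mathscr E$ is closed under direct sums, direct summands, and extensions. We take the construction of $\mathcal D_Q(A)$ from [4, Thms. 6.1 and 6.5], in the following form.

*The exact category ${}^\perp\mathscr E$ is Frobenius. Its class of projective-injective objects is ${}^\perp\mathscr E\cap\mathscr E$, which is the class of projective objects of ${}_{Q,A}\mathrm{Mod}$. The inclusion of ${}^\perp\mathscr E$ identifies its stable category with the triangulated category $\mathcal D=\mathcal D_Q(A)$.*

Let $X,Y\in{}^\perp\mathscr E$, and let $P\to Y$ be an epimorphism with $P$ projective. A morphism $X\to Y$ factors through some projective object exactly when it lifts to $P$. Hence

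$$\operatorname{Hom}_{\mathcal D}(X,Y)=\operatorname{Cok}\big(\operatorname{Hom}_{Q,A}(X,P)\to\operatorname{Hom}_{Q,A}(X,Y)\big).\tag{♯1}$$

The right-hand side turns direct sums in $X$ into products, so direct sums in ${}^\perp\mathscr E$ are coproducts in $\mathcal D$.

**2.3 Compact generators.** Let $\mathcal T$ be a triangulated category with coproducts. An object $C$ is *compact* if $\operatorname{Hom}_{\mathcal T}(C,-)$ preserves coproducts; these objects form a thick subcategory $\mathcal T^{\mathrm c}$. We write $\operatorname{Loc}(\mathbb S)$, respectively $\operatorname{Thick}(\mathbb S)$, for the smallest triangulated subcategory that contains $\mathbb S$ and is closed under coproducts, respectively direct summands. As in [5], the last assertion of Theorem A comes from Neeman's theorem [7, Thm. 2.1]:

*Let $\mathbb S$ be a set of compact objects such that every non-zero object of $\mathcal T$ receives a non-zero morphism from a member of $\mathbb S$. Then $\mathcal T=\operatorname{Loc}(\mathbb S)$ and $\mathcal T^{\mathrm c}=\operatorname{Thick}(\mathbb S)$.*

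**2.4 Families.** A *family* is a collection $M=(M_q)_{q\in Q}$ of $A$-modules. It is *projective* if each $M_q$ is. A functor $X$ has an underlying family $UX=(X(q))_{q\in Q}$, and $X$ is *objectwise projective* if $UX$ is projective. By Yoneda's lemma, $U$ has a left adjoint $F$ and a right adjoint $G$:

$$(FM)(p)=\bigoplus_{q\in Q}Q(q,p)\otimes_\Bbbk M_q,\qquad (GM)(p)=\prod_{q\in Q}\operatorname{Hom}_\Bbbk(Q(p,q),M_q).$$

The sum and the product are finite by 2.1(2). All three functors are exact, by 2.1(1), and they commute with forgetting the action of $A$.

The next lemma is where the Serre functor enters. The identification of $G$ with $F$ in its proof is also made in [5, Lem. 3.4 and Prop. 3.7].

**2.5 Lemma.** *The following hold in ${}_{Q,A}\mathrm{Mod}$, and in particular in ${}_Q\mathrm{Mod}$.*

(a) *If $M$ is a projective family, then $GM$ is projective and objectwise projective. Every object is a quotient of such a $GM$.*

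(b) *If $X$ is objectwise projective and $Y$ has finite projective dimension, then $\operatorname{Ext}^i_{Q,A}(X,Y)=0$ for all $i>0$.*

*Proof.* (a): Both claims hold with $F$ in place of $G$. Indeed, $F$ preserves projectives because $U$ is exact, the values of $FM$ are projective by 2.1(1), and a surjection $M\to UX$ yields an epimorphism $FM\to X$. By 2.1(1) and 2.1(3),

$$\operatorname{Hom}_\Bbbk(Q(p,\nu q),M_{\nu q})\cong Q(q,p)\otimes_\Bbbk M_{\nu q},$$

naturally in $p$. Summing over $q$ gives $GM\cong F\big((M_{\nu q})_{q\in Q}\big)$, so the claims hold for $G$.

(b): By (a), the functor $U$ takes a projective resolution of $X$ to a projective resolution of the projective family $UX$. By adjunction, $\operatorname{Ext}^i_{Q,A}(X,GM)=0$ for $i>0$. This covers projective $Y$, which are summands of objects $GM$. Dimension shifting gives the general case. ∎

## 3. Compact objects in $\mathcal D_Q(A)$

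This section proves Theorem A. The main step is Proposition 3.3.

**3.1 Definition.** The *stalk* $S_q(A)$ has value $A$ at $q$ and zero elsewhere, with $\mathfrak r$ acting as zero. The *cycles* of $X\in{}_{Q,A}\mathrm{Mod}$ form the family $ZX$ given by

$$Z_qX=\{x\in X(q)\mid X(g)(x)=0\text{ for all }p\in Q\text{ and }g\in\mathfrak r(q,p)\}.$$

The functor $Z_q$ is called $K_q$ in [4, 5]. It does not depend on the action of $A$, so evaluation at $1$ gives natural isomorphisms

$$\operatorname{Hom}_{Q,A}(S_q(A),X)\;\cong\;Z_qX\;\cong\;\operatorname{Hom}_Q(S_q(\Bbbk),X^\natural).\tag{♯2}$$

**3.2 Lemma.** (a) *For every family $M$, the counit $UGM\to M$ restricts to an isomorphism $ZGM\to M$.*

(b) *If $ZX=0$, then $X=0$.*

*Proof.* (a): Under (♯2), the map at $q$ is the adjunction isomorphism $\operatorname{Hom}_{Q,A}(S_q(A),GM)\cong M_q$.

(b): If $X\neq0$, then by 2.1(5) the chain $X\supseteq\mathfrak rX\supseteq\mathfrak r^2X\supseteq\cdots$ has a last non-zero term. That term consists of cycles. ∎

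**3.3 Proposition.** *Let $K\in{}_Q\mathrm{Mod}$ be objectwise projective, and suppose that $\operatorname{Ext}^1_Q(S_q(\Bbbk),K)=0$ for all $q\in Q$. Then $K\cong GZK$, and $K$ is projective.*

*Proof.* Fix $q$. Choose finitely many morphisms $g_i\colon q\to p_i$ that generate the $\Bbbk$-module $\bigoplus_p\mathfrak r(q,p)$. Then $Z_qK$ is the kernel of

$$(K(g_i))_i\colon K(q)\longrightarrow\bigoplus_iK(p_i).$$

The image of this map is projective, because $\Bbbk$ is hereditary. Hence $Z_qK$ is a direct summand of $K(q)$. Thus the family $ZK$ is projective, and there is a retraction $UK\to ZK$. Let

$$\varphi\colon K\longrightarrow GZK$$

be its adjoint. The composite of $Z\varphi$ with the isomorphism $ZGZK\to ZK$ of Lemma 3.2(a) is the retraction restricted to $ZK$, which is the identity. So $Z\varphi$ is bijective.

It follows that $Z(\operatorname{Ker}\varphi)=0$, so $\varphi$ is monic by Lemma 3.2(b). By (♯2) we now have exact sequences

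$$Z_qK\xrightarrow{\ \cong\ }Z_qGZK\longrightarrow Z_q(\operatorname{Cok}\varphi)\longrightarrow\operatorname{Ext}^1_Q(S_q(\Bbbk),K)=0.$$

Hence $Z(\operatorname{Cok}\varphi)=0$, and $\varphi$ is epic by the same lemma. Finally, $GZK$ is projective by Lemma 2.5(a). ∎

Comparing a representation with the one coinduced from its socle is a familiar way to recognize injective representations; compare [4, Thm. 7.29]. In that situation, injectivity of the socle provides the retraction. The point above is that heredity of $\Bbbk$ provides it for every objectwise projective functor, and hence for every syzygy.

**3.4 Lemma.** *Every strictly perfect $X\in{}^\perp\mathscr E$ is compact in $\mathcal D$.*

*Proof.* Since $X$ is generated by finitely many elements, $\operatorname{Hom}_{Q,A}(X,-)$ preserves direct sums. Given objects $Y_i\in{}^\perp\mathscr E$, choose epimorphisms $P_i\to Y_i$ from projective objects. Applying (♯1) to $\bigoplus_iP_i\to\bigoplus_iY_i$ shows that the canonical map $\bigoplus_i\operatorname{Hom}_{\mathcal D}(X,Y_i)\to\operatorname{Hom}_{\mathcal D}(X,\bigoplus_iY_i)$ is bijective. ∎

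*Proof of Theorem A.* We saw in 2.2 that $\mathcal D$ has coproducts.

*The stalks lie in ${}^\perp\mathscr E$ and are compact.* Let $0\to E\to Y\to S_q(A)\to0$ be exact with $E\in\mathscr E$. Lemma 2.5(b), applied over $\Bbbk$, gives $\operatorname{Ext}^1_Q(S_q(\Bbbk),E^\natural)=0$. By the second isomorphism in (♯2), the cycle $1$ of $S_q(A)$ therefore lifts to a cycle of $Y$. By the first, this lift defines a splitting of the sequence. Thus $S_q(A)\in{}^\perp\mathscr E$, and it is compact by Lemma 3.4.

*The stalks generate.* Let $X\in{}^\perp\mathscr E$ satisfy $\operatorname{Hom}_{\mathcal D}(S_q(A),X)=0$ for all $q$. Choose an epimorphism $GM\to X$, where $M$ is a family of projective $A$-modules. By (♯1) and (♯2), it is surjective on cycles.

Next choose a $\Bbbk$-linear surjection $L\to M$, where $L$ is a family of projective $\Bbbk$-modules. Then $GL\to(GM)^\natural$ is epic, and it is surjective on cycles by Lemma 3.2(a). Composing the two epimorphisms gives an exact sequence in ${}_Q\mathrm{Mod}$,

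$$0\longrightarrow K\longrightarrow GL\longrightarrow X^\natural\longrightarrow0.\tag{♯3}$$

Here $GL$ is projective, and $K$ is objectwise projective because $\Bbbk$ is hereditary. In the induced exact sequence

$$Z_qGL\longrightarrow Z_qX\longrightarrow\operatorname{Ext}^1_Q(S_q(\Bbbk),K)\longrightarrow\operatorname{Ext}^1_Q(S_q(\Bbbk),GL),$$

the first map is surjective and the last term vanishes by Lemma 2.5(b). So $\operatorname{Ext}^1_Q(S_q(\Bbbk),K)=0$ for all $q$, and $K$ is projective by Proposition 3.3. Thus (♯3) is a finite projective resolution, which means that $X\in\mathscr E$. As $X$ also lies in ${}^\perp\mathscr E$, it is zero in $\mathcal D$.

The two equalities in the theorem now follow from 2.3. ∎

**3.5 Remark.** The construction quoted in 2.2 does not already contain the generation statement: it is valid without nilpotence of $\mathfrak r$, whereas Theorem A is not. For example, let $A=\Bbbk$ be a field. Let $Q$ have one object, with endomorphism ring $\Lambda=\Bbbk\times\Bbbk[u]/(u^2)$ and $\mathfrak r=0\times\Bbbk[u]/(u^2)$. Conditions 2.1(1)–(4) hold, and $\mathcal D$ is the stable module category of $\Lambda$. This category is non-zero, but the only stalk is projective.

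## 4. Perfect objects in $\mathcal D_Q(A)$

We now deduce Theorem B. Let $\mathcal K$ be the class of strictly perfect objects in ${}^\perp\mathscr E$; it is closed under extensions. As in [5, §5], suspensions and cones are computed from the unit and counit of the adjunctions in 2.4. Schanuel's argument takes the place of the closure theorem [5, Thm. 3.9].

**4.1 Lemma.** *For $X\in\mathcal K$, the counit and the unit give exact sequences*

$$0\to X'\to FUX\to X\to0\qquad\text{and}\qquad0\to X\to GUX\to X''\to0$$

*with all terms in $\mathcal K$ and with projective middle terms.*

*Proof.* By the triangle identities, $U$ takes the counit to a split epimorphism and the unit to a split monomorphism. So the sequences are exact and split at each $q$. Their middle terms are projective by Lemma 2.5(a) and its proof, and strictly perfect by 2.1(1) and 2.1(2). Hence $X'$ and $X''$ are strictly perfect.

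Since ${}^\perp\mathscr E$ is Frobenius, it contains exact sequences

$$0\to\Sigma^{-1}X\to P'\to X\to0\qquad\text{and}\qquad0\to X\to P''\to\Sigma X\to0$$

with $P'$ and $P''$ projective. Schanuel's lemma gives $X'\oplus P'\cong\Sigma^{-1}X\oplus FUX$, so $X'\in{}^\perp\mathscr E$. The pushout $W$ of $GUX\leftarrow X\to P''$ fits into exact sequences

$$0\to GUX\to W\to\Sigma X\to0\qquad\text{and}\qquad0\to P''\to W\to X''\to0.$$

The first shows that $W\in{}^\perp\mathscr E$, and the second splits by Lemma 2.5(b). So $X''\in{}^\perp\mathscr E$. ∎

*Proof of Theorem B.* We use the standard triangulation of a stable category [3, Chap. I, §2]. For $X\in\mathcal K$, Lemma 4.1 shows that $\Sigma^{-1}X\cong X'$ and $\Sigma X\cong X''$ in $\mathcal D$, so both are perfect. A morphism in $\mathcal D$ between $X,Y\in\mathcal K$ is represented by a morphism of functors, and its cone is the pushout of $Y\leftarrow X\to GUX$. This pushout is an extension of $X''$ by $Y$, so it lies in $\mathcal K$. Thus the perfect objects form a triangulated subcategory. They are compact by Lemma 3.4.

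This subcategory contains $\mathbb S$. If it is thick, it therefore contains $\operatorname{Thick}(\mathbb S)$, which is $\mathcal D^{\mathrm c}$ by Theorem A. Conversely, $\mathcal D^{\mathrm c}$ is always thick. ∎

## Appendix A. An example of a compact non-perfect object

Let $\Bbbk$ be a field, and let $Q$ be given by the quiver $0\rightleftarrows1$ with both composites zero. Setup 2.1 holds, with $\nu$ interchanging the two vertices and the two arrows. The objects of ${}_{Q,A}\mathrm{Mod}$ are the $2$-periodic complexes $X=(X_0\rightleftarrows X_1)$; we write $d$ for both differentials.

A chain map $X\to Y$ lifts along $FUY\to Y$ exactly when it is null-homotopic, that is, of the form $dh+hd$. By (♯1), the morphisms in $\mathcal D$ between objects of $\mathcal K$ are therefore the chain maps modulo homotopy, which we denote by $\sim$.

For a $2$-periodic complex $C$ of finitely generated projective modules over a commutative ring $R$, let $r_C(\mathfrak p)$ be the rank of $d\colon C_0\to C_1$ over the residue field of the prime $\mathfrak p$.

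**A.1 Lemma.** *If $t\in R$ satisfies $t\cdot\mathrm{id}_C\sim0$, then $r_C$ is locally constant on $\{\mathfrak p\in\operatorname{Spec}R\mid t\notin\mathfrak p\}$.*

*Proof.* At such primes, $C$ becomes exact over the residue field. So the ranks of the two differentials add up to the rank of $C_0$, which is locally constant. Both ranks are lower semicontinuous, and hence both are locally constant. ∎

**A.2 Construction.** Put

$$A=\Bbbk[x,y,z]/(xyz,\;x+y+z-1),\qquad\mathfrak m=(x,y),\qquad t=(x+y)^2=(1-z)^2.$$

The spectrum of $A$ is a triangle of three lines. The only prime containing $t$ is the vertex $\mathfrak m$, and the complement of this vertex is connected. The primes $(x)$ and $(y)$ are the generic points of the two lines through $\mathfrak m$.

Let $K_0$ be free on $e_1,e_3$, and let $K_1$ be free on $e_2,e_4$. Define $d$ and $h$ by

$$\begin{array}{c|cccc}
 & e_1 & e_2 & e_3 & e_4\\ \hline
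d & zx\,e_2+zy\,e_4 & zy\,e_3 & zx\,e_4 & 0\\
h & 0 & x\,e_1 & y\,e_2 & y\,e_1+x\,e_3
\end{array}$$

The relation $xyz=0$ gives $d^2=0$ and

$$dh+hd=z(x^2+y^2)\cdot\mathrm{id}_K=zt\cdot\mathrm{id}_K.$$

The subcomplexes spanned by $e_i,\dots,e_4$ filter $K$ with stalks as quotients. So $K\in\mathcal K$, and $K$ is compact. The table also shows that

$$r_K((y))=2\qquad\text{and}\qquad r_K((x))=1.\tag{♯4}$$

*Proof of Theorem C.* Since $t(1-t)=(2-z)zt$, multiplication by $1-t$ is an idempotent endomorphism of $K$ in $\mathcal D$. Idempotents split in a triangulated category with coproducts [8, Prop. 1.6.8], so this one defines a direct summand $X$ of $K$. The object $X$ is compact.

Suppose that $X$ is isomorphic in $\mathcal D$ to some $L\in\mathcal K$. Then there are chain maps $\iota\colon L\to K$ and $\pi\colon K\to L$ with

$$\pi\iota\sim\mathrm{id}_L\qquad\text{and}\qquad\iota\pi\sim(1-t)\,\mathrm{id}_K.$$

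Hence $\mathrm{id}_L\sim\pi\iota\pi\iota\sim(1-t)\,\mathrm{id}_L$, so $t\cdot\mathrm{id}_L\sim0$. As $\operatorname{Spec}A\setminus\{\mathfrak m\}$ is connected, Lemma A.1 gives

$$r_L((y))=r_L((x)).\tag{♯5}$$

Now localize at $\mathfrak m$. The element $t$ and the entries of the differential of $K$ lie in $\mathfrak m$, so $\iota\pi$ is the identity modulo $\mathfrak m$. It is therefore an automorphism of $K_{\mathfrak m}$, and

$$L_{\mathfrak m}\cong K_{\mathfrak m}\oplus C\qquad\text{with}\qquad C=\operatorname{Ker}\iota_{\mathfrak m}.$$

The null-homotopic map $\mathrm{id}_L-\pi\iota$ restricts to the identity on the summand $C$, so $\mathrm{id}_C\sim0$. By Lemma A.1, the function $r_C=r_L-r_K$ is constant on the connected space $\operatorname{Spec}A_{\mathfrak m}$. This space contains $(x)$ and $(y)$, which contradicts (♯4) and (♯5). Thus $X$ is not perfect. ∎
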